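# Exact lower bounds on the diffusion coefficient at a given drift velocity in arbitrary periodic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which pairs of drift velocity $V$ and diffusion coefficient $D$ can occur in a periodic system with at most $L$ sites per cell and arbitrary transition rates. We do this in continuous time, for a given mean or maximal jump rate, and in discrete time. In each case the least value of $D$ is an explicit function of the two Farey fractions of order $L$ that enclose the mean displacement per jump. In discrete time a single walk minimizes not only $D$ but the whole cumulant generating function. The results give the optimal forms of Koza's inequality $D\ge\frac12\tau V^2$ and of the kinetic uncertainty relation. In higher dimensions they yield a sharp bound on transverse diffusion that needs no restriction on the rates.

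## I. INTRODUCTION

Long-time transport in a periodic medium is described by the drift velocity $V$ and the diffusion coefficient $D$. Koza [1] expressed both through the three lowest coefficients of the characteristic polynomial of the Fourier-transformed rate matrix. He also showed that the discrete-time version of the system, with time step $\tau$, has the same velocity and the diffusion coefficient $D^{\rm D}=D-\frac12\tau V^2$. Since $D^{\rm D}\ge0$, it follows that

$$D\ge \tfrac12\tau V^2 \tag{1}$$

whenever no escape rate exceeds $1/\tau$. His formulae give $V$ and $D$ for any particular set of rates. They do not say which values can occur.

Several partial answers are known. For a cell of unit length with $L$ sites, Koza [2] obtained

$$D\ge |V|/2L, \tag{2}$$

which is related to the theorem of Aldous and Shepp on the least variable passage time [3]. The kinetic uncertainty relation [4] strengthens (1) to

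$$D\ge V^2/2K, \tag{3}$$

where the activity $K$ is the mean number of jumps per unit time. Other bounds require further data, such as the entropy production [5,6], the cycle affinities [7] or the mean residual waiting time [8]. In discrete time, Telek [9] found the least variable passage time through $L$ states, which settles the problem for renewal processes. To our knowledge, nothing better than (2) and (3) was known for general systems in terms of $L$, $V$ and $K$.

Here we find the exact answer. For two explicit functions $F_L$ and $G_L$, defined in (6) and (7) below, we prove that

$$2D^{\rm D}\ge \frac{F_L(\tau V)}{\tau},\qquad 2D\ge\tau V^2+\frac{F_L(\tau V)}{\tau},\qquad 2D\ge\frac{V^2}{K}+K\,G_L(V/K).$$

Each bound is attained for every $L$ and every value of the velocity. The first two follow from a sharp bound on the dominant eigenvalue at all imaginary wave numbers.

The discrete-time proof uses invariant polygons. Dmitriev and Dynkin [10] introduced them to study complex eigenvalues of stochastic matrices, a problem solved by Karpelevich [11] and restated by Ito [12]. We adapt the scheme of the recent proof by Verbeken and Ginis [13], which consists of boundary contact, replacement of vertices, a return map and a deformation. Our polygons are unbounded and are invariant under two maps that encode the velocity and the wave number. Their theorem therefore does not apply, and we prove every step.

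Section II treats one-dimensional systems in both time formalisms and compares the results. Section III deals with higher dimensions, Section IV gives examples, and Section V concludes.

## II. PERIODIC 1D SYSTEMS WITH ARBITRARY RATES

The cell has length 1 and contains at most $L$ sites. Let $\Gamma_{ij}(z)$ be the rate, or in discrete time the probability, of a jump from site $i$ to site $j$ of the cell lying $z$ cells to the right. The range of the jumps is finite but arbitrary. As in [1], the chain reduced to one cell is irreducible; we denote its stationary distribution by $\pi$. The positions of the sites within a cell do not affect $V$ or $D$, so we measure displacement by the cell index $X$.

For real $\kappa$ put $P_{ij}(\kappa)=\sum_z\Gamma_{ij}(z)e^{\kappa z}$. In continuous time, let $\lambda(\kappa)$ be the dominant eigenvalue of $P(\kappa)$ minus the diagonal matrix of escape rates. In discrete time we take the time step to be 1, write $\theta$ for the velocity, and let $\rho(\kappa)$ be the Perron root of $P(\kappa)$. These are the eigenvalues of [1] at wave number $i\kappa$, and

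$$\lambda=V\kappa+D\kappa^2+O(\kappa^3),\qquad \ln\rho=\theta\kappa+D^{\rm D}\kappa^2+O(\kappa^3). \tag{4}$$

By irreducibility there are numbers $y_i$ such that

$$\sum_{j,z}\Gamma_{ij}(z)\,(y_j+z-y_i)=V\qquad\text{for all } i, \tag{5}$$

with $V=\theta$ in discrete time.

Let $\mathcal F_L$ be the set of fractions with denominator at most $L$. Call $p/q$, $p'/s$ a *unimodular pair* if they lie on opposite sides of $\theta$ and $|ps-p'q|=1$. For such a pair put

$$\delta=|q\theta-p|,\qquad \delta'=|s\theta-p'|,\qquad\text{so that}\quad s\delta+q\delta'=1 .$$

If $\theta\notin\mathcal F_L$, its two neighbours in $\mathcal F_L$ form the unique unimodular pair with $q,s\le L<q+s$ [14]. Label them so that $q\le s$, let $\nu=\lfloor L/q\rfloor$, and define

$$F_L(\theta)=\delta\delta'\left(\delta+\frac{\delta'}{\nu}\right), \tag{6}$$

$$G_L(\theta)=\left[\frac{(L+1-q)q^2}{\delta}+\frac{(L+1-s)s^2}{\delta'}+\frac{(q+s-L-1)(s-q)^2}{\delta+\delta'}\right]^{-1}. \tag{7}$$

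On $\mathcal F_L$ we set $F_L=G_L=0$. Both functions are even and have period 1.

### A. Continuous time

**Theorem 1.** *Let $K>0$. A pair $(V,D)$ is realized by a system with at most $L$ sites per cell and activity at most $K$ if and only if*

$$2D\ge \frac{V^2}{K}+K\,G_L(V/K). \tag{8}$$

*Proof.* Add null jumps, which leave the particle in place, until the activity equals $K$. Then $\pi_i\Gamma_{ij}(z)/K$ is a probability distribution on jumps. Its two marginals on sites coincide; call them $\mu_i$.

Let $\zeta=y_j+z-y_i$. By (5), $X_t+y_{i(t)}-Vt$ is a martingale, so

$$\langle\zeta\rangle=\theta\equiv V/K,\qquad 2D=K\langle\zeta^2\rangle .$$

We must show that $\langle\zeta^2\rangle\ge\theta^2+G_L(\theta)$. This is trivial for $\theta\in\mathcal F_L$. Otherwise we may assume $\theta>0$ by reflection.

*Reduction to a step function.* Place mass $\mu_i$ at each point $y_i+m$, $m\in\mathbb Z$. Let $M$ be a distribution function of this periodic measure, so that $M(a+1)=M(a)+1$. Consider all periodic copies of the jumps.

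Since the marginals coincide, the net weight of jumps crossing a generic point $a$ does not depend on $a$. Averaging over a period shows that it equals $\theta$. For $b>a$, the jumps that cross $a$ and land before $b$ weigh at most $M(b)-M(a)$. Hence those crossing both points weigh at least $\theta-M(b)+M(a)$. As in the usual argument for monotone transport, integration gives

$$\langle\zeta^2\rangle\ge2\int_0^1\!da\int_a^\infty\!db\,\big(\theta-M(b)+M(a)\big)_+ .$$

There are at most $L$ gaps between atoms per period. Let gap $j$ have length $g_j$, and let $x_j$ be the value of $M$ on it. Then $\sum_j g_j=1$, and the right-hand side equals

$$\sum_{j,l}g_jg_l\sum_{m\in\mathbb Z}\big(\theta-|x_j-x_l-m|\big)_+=\int_0^1\varphi(x)^2dx, \tag{9}$$

where

$$\varphi(x)=\sum_j g_j\,\#\{m\in\mathbb Z:\ 0\le x-x_j-m<\theta\}.$$

The periodic function $\varphi$ has mean $\theta$.

*Optimal positions.* Fix the $g_j$, and link $j$ with $l$ if $x_j-x_l\equiv0$ or $\pm\theta\pmod 1$. If the resulting graph is disconnected, translate the points of one component. Expression (9) is affine in this translation until a new link appears, which happens in both directions. We can therefore create a new link without increasing (9).

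Repeating this makes the graph connected. After a common shift, all the points then belong to $\{0,\theta,\dots,(L-1)\theta\}$ modulo 1. From now on $g_j\ge0$ denotes the total weight at $j\theta$, and $g_{-1}=g_L=0$.

*Optimal weights.* The points $j\theta$, $0\le j\le L$, cut the circle into arcs $I$. The function $\varphi$ has a constant value $\varphi_I$ on each arc and jumps by $g_j-g_{j-1}$ at $j\theta$. If $I$ runs from $j_-\theta$ to $j_+\theta$, put $n_I=j_+-j_-$. Then

$$\sum_In_I=0,\qquad \sum_I\varphi_In_I=-\sum_jj\,(g_j-g_{j-1})=1 .$$

The Cauchy–Schwarz inequality gives

$$\int_0^1(\varphi-\theta)^2dx\ge\Big(\sum_I n_I^2/|I|\Big)^{-1}. \tag{10}$$

By the three-distance theorem [15], there are

- $L+1-q$ arcs of length $\delta$, with $|n_I|=q$;
- $L+1-s$ arcs of length $\delta'$, with $|n_I|=s$;
- $q+s-L-1$ arcs of length $\delta+\delta'$, with $|n_I|=s-q$.

The right-hand side of (10) is thus $G_L(\theta)$, which proves (8).

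*Attainment.* For $0\le j<L$ put

$$g_j=G_L(\theta)\sum_I\frac{n_I}{|I|}\big(\mathbf 1[j_-\le j]-\mathbf 1[j_+\le j]\big).$$

Every term is nonnegative and at least one is positive. These weights sum to 1. They give $\varphi_I=\theta+G_Ln_I/|I|$, because both sides have the same jumps and the same mean. Thus (10) becomes an equality.

Let $Y$ be a nondecreasing step function with jumps $g_j$ at $j\theta+\mathbb Z$. Take its $L$ steps per period as the sites, with positions $y_i$ given by the values of $Y$ and with lengths $\mu_i$. To jump from a site, pick $x$ uniformly in its step and go to $Y(x+\theta)$. The distribution $\mu$ is stationary for these jumps. The chain is irreducible, since the endpoints of a proper closed set of steps would be invariant under rotation by $\theta$, forcing $\theta\in\mathcal F_L$.

The mean jump $a_i$ from site $i$ is positive, and $\sum_i\mu_ia_i=\theta$. Let the jumps occur at rate $V/a_i$. Then (5) holds and $\pi_i=\mu_ia_i/\theta$. The activity, including null jumps, is $K$. Since $Y(x+\theta)-Y(x)=\varphi(x+\theta)$, we get $2D=K\int\varphi^2$, which is equality in (8).

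For $\theta=p/q\in\mathcal F_L$, equality holds for a directed ring of $q$ sites that advances $p$ cells per turn, with all rates equal to $K$. Finally, any larger $D$ is obtained by adding an independent centred integer to the displacement of each jump. ∎

### B. Discrete time

We first describe the extremal system. Its graph is of the kind used to realize Ito's polynomials [12,16].

Let $\theta\notin\mathcal F_L$. Since $s>L-q\ge(\nu-1)q$, we have $s\ge\nu$. Write $s=s_1+\dots+s_\nu$ with positive integers $s_b$, all at least $q$ if $s\ge\nu q$ and all at most $q$ otherwise. Block $b$ is a directed path of $\max(q,s_b)$ sites, which the particle follows deterministically with $z=0$. At the last site of the block there are two possibilities.

- With probability $\beta=\delta'/(\delta'+\nu\delta)$, the particle returns to the $q$-th last site of the same block, with $z=p$.
- Otherwise it goes to the $s_{b+1}$-th last site of the next block, in cyclic order, with $z=p'$ if $b=\nu$ and $z=0$ if $b<\nu$.

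We call this the *Farey walk*. It has $\max(\nu q,s)\le L$ sites.

During one tour of the blocks, the number $N$ of returns is negative binomial, with mean $\delta'/\delta$ and variance $(\delta'/\delta)(1+\delta'/\nu\delta)$. A tour lasts $s+qN$ steps, on average $1/\delta$. It changes $X-\theta t$ by $\pm(\delta'-N\delta)$, which has mean zero. Hence the velocity is $\theta$ and $2D^{\rm D}=F_L(\theta)$.

For any unimodular pair and any $\rho>0$, put

$$\xi=e^{\kappa p}\rho^{-q},\qquad \eta=e^{\kappa p'}\rho^{-s}.$$

Multiplying the eigenvector equations at the last sites of the blocks gives $(1-\beta\xi)^\nu=(1-\beta)^\nu\eta$, with $\beta\xi<1$. The Perron root $\rho_*(\kappa)$ of the Farey walk is therefore the solution of

$$\eta=\Big[1+(1-\xi)\frac{\delta'}{\nu\delta}\Big]^\nu \tag{11}$$

for which the bracket is positive. This solution is unique, since $\eta$ decreases and the bracket increases with $\rho$.

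For $\theta\in\mathcal F_L$, the Farey walk is a deterministic ring and $\rho_*=e^{\kappa\theta}$.

**Theorem 2.** *Every discrete-time system with at most $L$ sites per cell and velocity $\theta$ satisfies*

$$\rho(\kappa)\ge\rho_*(\kappa)\qquad\text{for all real }\kappa. \tag{12}$$

*A pair $(\theta,D^{\rm D})$ is realized by such a system if and only if $2D^{\rm D}\ge F_L(\theta)$.*

*Proof.* The second statement follows from (12), (4) and the Farey walk; larger values of $D^{\rm D}$ are obtained as in Theorem 1. For $\theta\in\mathcal F_L$, inequality (12) follows from the convexity of $\ln\rho$. We therefore fix $\theta\notin\mathcal F_L$ and $\kappa\ne0$.

**Step 1: invariant polygons.** For $\rho>0$ consider the commuting affine maps

$$S(y,H)=(y+1,\,e^\kappa H),\qquad T(y,H)=(y+\theta,\,\rho H).$$

A *polygon* $\Pi$ is the region on and above the graph of a positive, convex, piecewise linear function satisfying $H(y+1)=e^\kappa H(y)$. Vertices and sides are counted modulo $S$. The polygon is *invariant* if $T\Pi\subset\Pi$. Finitely many points with $H>0$ *span* a polygon, namely the closed convex hull of their $S$-orbits and of the upward rays from them. Its vertices are among these points.

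Given a walk with velocity $\theta$, let $\rho=\rho(\kappa)$. Let $(H_i)$ be the positive right eigenvector of $P(\kappa)$, take $y_i$ from (5), and put $v_i=(y_i,H_i)$. Then

$$Tv_i=\sum_{j,z}\Gamma_{ij}(z)\,S^zv_j . \tag{13}$$

The $v_i$ therefore span an invariant polygon with at most $L$ vertices.

From now on, let $\rho$ be the least value for which an invariant polygon with at most $L$ vertices exists. Let $n$ be the least number of vertices at that value. The minimum exists: under the normalization $\min_y H(y)e^{-\kappa y}=1$ the convex functions $H$ form a compact family, and limits do not gain vertices. It suffices to prove $\rho\ge\rho_*$.

Call an invariant polygon with $n$ vertices *optimal*, and call the $T$-images of its vertices *contact points*. Every optimal polygon has the following properties.

(a) All contact points lie on the boundary.

(b) Every vertex is a contact point, or is an endpoint of a side whose interior contains one.

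(c) No $T$-orbit consists entirely of vertices.

To see this, write the boundary point at or vertically below each $Tv_i$ as a convex combination of the endpoints of its side. The coefficients define a walk on $n$ sites with velocity $\theta$ and $P(\kappa)H\le\rho H$. Any closed class of this walk spans an invariant polygon. By the choice of $n$ the walk is irreducible, which gives (b).

If one of the inequalities $P(\kappa)H\le\rho H$ were strict, the Perron root would be smaller than $\rho$. By (13) this contradicts the choice of $\rho$, which gives (a). Finally, an orbit of vertices would close modulo $S$ in at most $n$ steps, so that $\theta\in\mathcal F_L$. This gives (c).

**Step 2: one contact point on each side.** Call a vertex *free* if it is not a contact point. Call a side *marked* if its interior contains a contact point. Let $k$ be the number of free vertices. By (c), $k\ge1$. By (a), exactly $k$ contact points lie in the interiors of sides.

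Among normalized optimal polygons, choose one that maximizes $\int_0^1He^{-\kappa y}dy$. The logarithm of $He^{-\kappa y}$ is concave on each side, so its minimum is attained at a vertex $v^*$.

Both sides at a free vertex $v\ne v^*$ are marked. If one were not, we could slide $v$ slightly along the other. The smaller polygon $\Pi'$ would still contain all contact points, so $T\Pi'\subset T\Pi\subset\Pi'$. It would also be normalized and have a larger integral, a contradiction. If $v^*$ is free, at least one of its sides is marked, by (b).

If $k=n$, every side is thus marked and contains exactly one contact point. If $k<n$, the free vertices form runs of consecutive vertices. A run of $j$ vertices touches $j+1$ sides, and different runs touch different sides. All these sides are marked, with at most one exception, and there are at most $k$ marked sides. Hence there is only one run, the exception is a side at one of its ends, and each marked side has exactly one interior contact point.

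The reflection $(y,\theta,\kappa)\to(-y,-\theta,-\kappa)$ does not change $\rho_*$. After reflecting if necessary, we can label the vertices from left to right, with $v_{i+n}=Sv_i$, so that:

> $(*)$ Each side $(v_{i-1},v_i]$ contains exactly one contact point $c_i$, and $c_i\ne v_i$ exactly when $i\equiv1,\dots,k\pmod n$.

Among optimal polygons satisfying $(*)$, we now choose one with the least $k$. Since $T$ preserves the left-to-right order, $Tv_i=c_{i+\sigma}$ for a fixed integer $\sigma$. By (c), every orbit of $i\mapsto i+\sigma\pmod n$ meets $\{1,\dots,k\}$.

**Step 3: the return map.** Suppose first that $k<n$. Let $h\ge1$ be the first time at which $k+h\sigma$ belongs to $\{0,\dots,k\}$ modulo $n$. We claim that it then equals $0$.

Consider an optimal polygon with one contact point on each half-open side, and let $A$ be the set of indices of its free vertices. If $i\in A$ and $i+1\notin A$, replace $v_i$ by $c_i$. The new polygon contains all the old contact points, so it is optimal.

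The only contact point that changes is $c_j$, where $j=i+\sigma$. It becomes $Tc_i$, an interior point of the segment $[c_{j-1},c_j]$. By (a), this segment lies in a side of the new polygon, so $c_{j-1}$ is a vertex of that polygon. Thus there is still one contact point on each half-open side, and

$$A\ \text{becomes}\ (A\setminus\{i\})\cup\{j\},\qquad j-1\notin A\setminus\{i\}. \tag{14}$$

Start from $A=\{1,\dots,k\}$ and move the element $k$ repeatedly in this way. The move remains allowed until, after $h$ moves, the element arrives at some $j\in\{0,\dots,k\}$.

- The values $j=2,\dots,k$ are excluded by (14).
- If $j=1$ and $k\ge2$, we obtain $(*)$ with a smaller $k$, which is impossible.
- If $k=1$, the map $i\mapsto i+\sigma$ is a single cycle, so it visits $0$ before returning to $1$.

This proves the claim.

Return to the polygon chosen in Step 2. Say that $T^tS^z$ has *time* $t$ and *shift* $t\sigma+zn$. We have found a map $E$, of time $h\le n-k$ and shift $-k$, such that $Ev_k=v_0$. No map with time in $(0,h)$ has shift in $[-k,0]$. If $k=n$, the same statements hold with $E=S^{-1}$ and $h=0$.

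Let $R$ be the map of least time $r\ge1$ whose shift $\Delta$ lies in $[0,k-1]$. The first return of an index $i\in\{1,\dots,k\}$ to this set is made by $R$ if $i+\Delta\le k$, and by $RE$ otherwise.

Indeed, a return with nonnegative shift has time at least $r$. A return with negative shift has time greater than $h$. Dividing it by $E$ leaves a shift in $[1,k-1]$, so its time is at least $h+r$. This settles the case $i+\Delta\le k$. If $i+\Delta>k$, a return earlier than $RE$ would have shift in $[0,\Delta)$ and time in $(r,r+h)$. Dividing it by $R$ would give a time in $(0,h)$ and a shift in $[-k,0)$, which is impossible.

The return paths partition the $n$ indices, so

$$n=kr+\Delta h. \tag{15}$$

The right-hand side is also $n$ times the determinant of the exponents of $E$ and $R$. That determinant is therefore 1, and $R,E$ generate the same group as $S,T$.

Put $w_i=v_i$ for $0\le i\le k$ and $u_i=c_i$ for $1\le i\le k$. Extend both sequences by $w_{i-k}=Ew_i$ and $u_{i-k}=Eu_i$. In Steps 4 and 5, "side $i$" means $[w_{i-1},w_i]$. Then

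$$u_i\ \text{is interior to side } i,\qquad Rw_i=u_{i+\Delta}. \tag{16}$$

The slopes $m_i$ of these sides increase strictly. This needs checking only at $w_0$. The segment $[w_{-1},w_0]=E[v_{k-1},v_k]$ lies in $\Pi$ and ends at the vertex $v_0$, so $m_0<m_1$.

**Step 4: $\Delta\le1$.** Suppose that $2\le\Delta\le k-1$. We will move the $w_i$ slightly and $E$-periodically, so that every $Rw_i$ is on or above side $i+\Delta$, and one is strictly above it.

This will be a contradiction. Take the moved points $w_1,\dots,w_k$ together with their $T$-images before the first return. These are $n$ points, and modulo $S$ they include $w_0=Ew_k$. They span an invariant polygon. By the choice of $n$ they are all vertices, and (a) fails for one of them.

Reflecting the chain $(w_i)$ and using $RE$ in place of $R$ preserves (16), with $\Delta$ replaced by $k+1-\Delta$. We may thus assume that $2\Delta\le k+1$.

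Only $w_1,\dots,w_\Delta$ and their $E$-copies will move.

- The point $w_1$ slides along side 1, whose slope we also denote by $l_1=m_1$.
- For $2\le i\le\Delta$, the point $w_i$ slides along the $R$-preimage of the line of side $i+\Delta$. The points $Rw_{i\pm1}$ lie strictly above the latter line, so the slope $l_i$ of its preimage satisfies $m_i<l_i<m_{i+1}$.
- Sides $2,\dots,\Delta$ turn about the points $u_2,\dots,u_\Delta$, and side $\Delta+1$ turns about $w_{\Delta+1}$.

Because $2\Delta\le k+1$, the lines of sides $\Delta+2,\dots,k+1$ do not move. Neither do the points $w_{2-\Delta},\dots,w_0$, whose images are the pivots $u_2,\dots,u_\Delta$. For a small deformation, all the incidences (16) therefore persist, except that of $Rw_1$ with side $\Delta+1$.

Let $t_i$ be the horizontal displacement of $w_i$, with $t_1=t$, and let $\epsilon_i$ be the change of $m_i$. Before the deformation, let $a_i>0$ be the horizontal distance from $w_i$ to the pivot of side $i+1$, and let $b_i>0$ be that from $u_i$ to $w_i$. Elementary geometry gives

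$$\frac1{\epsilon_{i+1}}=\frac{a_i/t_i-1}{m_{i+1}-l_i}\quad(1\le i\le\Delta),\qquad \frac{b_i}{t_i}=\frac{l_i-m_i}{\epsilon_i}-1\quad(2\le i\le\Delta). \tag{17}$$

Hence all $1/t_i$ and $1/\epsilon_i$ are increasing affine functions of $1/t$. For every $t<0$ they are negative, and $-b_i<t_i<0$ for $i\ge2$.

The point $Rw_1$ moves along the line through $u_\Delta$ and $u_{\Delta+1}$, whose slope is some $l<m_{\Delta+1}$. It lies strictly above the line of the moved side $\Delta+1$ exactly when $\epsilon_{\Delta+1}>\epsilon$, where

$$\frac1\epsilon=\frac{b_{\Delta+1}/t-1}{m_{\Delta+1}-l}.$$

Evaluate these formulae at the negative value of $t$ for which $w_1$ reaches $w_0$. There $Rw_1=u_\Delta$. The points $u_\Delta$, the moved $w_\Delta$, and $w_{\Delta+1}$ are in left-to-right order. The segment joining the first two has slope $m_\Delta+\epsilon_\Delta<l_\Delta$. The segment joining the last two has slope greater than $l_\Delta$. Thus $u_\Delta$ is strictly above the line through the last two points, and $\epsilon<\epsilon_{\Delta+1}<0$.

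So $1/\epsilon_{\Delta+1}-1/\epsilon$ is an affine function of $1/t$ that takes a negative value. It is then negative for arbitrarily small $t$ of at least one sign. For small $t$, both $\epsilon_{\Delta+1}$ and $\epsilon$ have the sign of $t$, and therefore $\epsilon_{\Delta+1}>\epsilon$. This is the required deformation.

**Step 5: a product formula.** Put $B=R^kE$ if $\Delta=1$, and $B=R^kE^{-1}$ if $\Delta=0$. Write

$$R=T^qS^{-p},\qquad B=T^sS^{-p'},$$

where the fractions $p/q$ and $p'/s$ are not yet known to be Farey neighbours. By (15), $kq\le L$ and $1\le s\le L$.

Let $g_1,\dots,g_k$ be the horizontal lengths of sides $1,\dots,k$. The map $R$ moves one endpoint of each side into its interior, by a horizontal distance $\delta<g_i$. The map $B$ moves points in the opposite direction, by $\delta'=\sum_i(g_i-\delta)>0$. Since $R$ and $B$ generate the whole group, $p/q$ and $p'/s$ form a unimodular pair.

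The maps $R$ and $B$ multiply heights by $1/\xi$ and $1/\eta$. By (16), the ratio of the heights at the two ends of side $i$ is $1+(1/\xi-1)g_i/\delta$, with the end that $R$ moves into the side in the denominator. The product of these $k$ ratios is the factor by which $R^kB^{-1}=E^{\mp1}$ multiplies heights, namely $\eta/\xi^k$. Hence

$$\eta=\prod_{i=1}^k\Big[1+(1-\xi)\frac{g_i-\delta}{\delta}\Big],$$

with all factors positive. The inequality of arithmetic and geometric means gives

$$\eta\le\Big[1+(1-\xi)\frac{\delta'}{k\delta}\Big]^k,\qquad\text{with a positive bracket.} \tag{18}$$

**Step 6: passing to the Farey neighbours.** Suppose that (18) holds for a unimodular pair with $kq\le L$ and $s\le L$, and that $q+s\le L$. The mediant $(p+p')/(q+s)$ has error $|\delta-\delta'|\ne0$, and the product $\xi\eta$ plays the role of $\xi$ or $\eta$ for it. Put $\alpha=1-\xi<1$ and $\gamma=\delta'/\delta$.

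If $\gamma>1$, replace $p'/s$ by the mediant and keep $k$. By Bernoulli's inequality,

$$\xi\eta\le(1-\alpha/k)^k(1+\alpha\gamma/k)^k\le\big[1+\alpha(\gamma-1)/k\big]^k,$$

which is (18) for the new pair.

If $\gamma<1$, replace $p/q$ by the mediant and set $k=1$. For the new pair, (18) is equivalent to $\eta(1-\alpha\gamma)\le1$. This holds because $\eta\le e^{\alpha\gamma}$.

After finitely many replacements we have $q+s>L$, so the pair consists of the Farey neighbours. If $q>s$, then $k=1$. In that case (18) reads $\delta\eta+\delta'\xi\le\delta+\delta'$, which is symmetric, and we can interchange the two fractions.

We may thus assume that $q\le s$ and $k\le\nu$. The right-hand side of (18) does not decrease when $k$ is raised to $\nu$. Comparison with (11) gives $\rho\ge\rho_*$. ∎

The proof used the finite range of the jumps only to ensure that $P(\kappa)$ and the mean displacements are finite. The bound $2D^{\rm D}\ge F_L(\theta)$ therefore also holds for jumps with exponential tails.

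### C. Comparison of the two bounds

Consider a continuous-time system whose escape rates do not exceed $1/\tau$. As in [1], multiplying the rates by $\tau$ and adding null jumps gives a discrete-time system, with $\theta=\tau V$ and $\rho=1+\tau\lambda$. Theorem 2 and (4) yield

$$\lambda(\kappa)\ge\frac{\rho_*(\kappa)-1}{\tau},\qquad D\ge\frac12\tau V^2+\frac{F_L(\tau V)}{2\tau}. \tag{19}$$

Both are equalities for the Farey walk run at rate $1/\tau$. Thus (19) is the optimal form of (1). That walk has activity at most $1/\tau$, so Theorem 1 implies $G_L\le F_L$.

For $0<\theta<1/L$ the Farey neighbours are $0/1$ and $1/L$, and

$$F_L(\theta)=G_L(\theta)=\theta\,(1/L-\theta).$$

In this range both (8) and the bound on $D$ in (19) reduce to (2). For $|\theta|>1/L$, inequality (2) is weaker than (1) and (3). There our bounds improve on (1) and (3) strictly, unless $\theta\in\mathcal F_L$.

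Taking Legendre transforms in (12) gives a further consequence. Among all walks with at most $L$ sites per cell and velocity $\theta$, the Farey walk has the largest large-deviation rate function at every point.

## III. SYSTEMS IN ARBITRARY DIMENSION

Let $(X^1,\dots,X^d)$ be the cell index, and let $\vec V$ and $\mathbf D$ be expressed in these coordinates. For any integer vector $\vec u$, the projection $\vec u\cdot\vec X$ is a one-dimensional system of the kind studied above. The bounds of Section II therefore hold for $\vec u\cdot\vec V$ and $\vec u\cdot\mathbf D\vec u$.

A bound of a different kind arises when one coordinate serves as a clock for another. It needs no information about the size of the rates.

**Theorem 3.** *Consider a continuous-time system with $V_1>0$. Suppose that no jump increases $X^1$ by more than 1, and that the jumps which increase it can end at only $M$ sites of a cell. Put $\theta=V_2/V_1$. Then*

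$$D_\perp\equiv \mathbf D_{22}-2\theta\,\mathbf D_{12}+\theta^2\,\mathbf D_{11}\ \ge\ \tfrac12V_1F_M(\theta). \tag{20}$$

*Equality is attained for every $M$, $V_1$ and $\theta$.*

*Proof.* Let $t_n$ be the first time at which $X^1=n$. The site occupied at $t_n$, together with $X^2(t_n)$, forms a discrete-time periodic walk with at most $M$ sites per cell. Restrict it to a closed class. Since $V_1>0$ and the cell is finite, the intervals $t_{n+1}-t_n$ have exponential tails, and so do the jumps of this walk.

By (5), $X^1-V_1t$ and $X^2-\theta X^1$ are martingales up to bounded terms. Up to a martingale and a bounded term, the quadratic variation of the second is $2D_\perp t$. Optional stopping gives

$$\langle t_n\rangle=\frac n{V_1}+O(1),\qquad \langle X^2(t_n)\rangle=\theta n+O(1),\qquad \operatorname{Var}X^2(t_n)=\frac{2D_\perp}{V_1}\,n+o(n).$$

Theorem 2, with the remark following its proof, now gives (20). For equality, run the Farey walk in the direction $X^2$ at rate $V_1$, and let each of its steps also increase $X^1$ by 1. ∎

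For nearest-neighbour hopping on the square lattice with an $L_1\times L_2$ cell, one can take $M=L_2$. Backward jumps and traps of any depth are allowed. The ratio $D_\perp/V_1$ can then tend to zero only if the slope of the drift, in cell units, approaches the fractions with denominator at most $L_2$.

## IV. APPLICATIONS

### A. Cells with one, two and three sites

By symmetry it suffices to consider $0\le\theta\le\frac12$. For the smallest cells,

$$F_1=G_1=\theta(1-\theta),\qquad F_2=G_2=\theta\left(\tfrac12-\theta\right).$$

For $L=3$ both functions equal $\theta(\frac13-\theta)$ when $\theta\le\frac13$. For $\frac13<\theta<\frac12$,

$$F_3=\theta(1-2\theta)(3\theta-1),\qquad G_3=\left[\frac8{1-2\theta}+\frac9{3\theta-1}+\frac1\theta\right]^{-1}.$$

For example, a three-site walk that advances $2/5$ of a cell per step has $D^{\rm D}\ge1/125$, and this value is attained. Inequalities (1)–(3) give only $D^{\rm D}\ge0$. With five sites the same velocity is reached with $D^{\rm D}=0$. No renewal process achieves this, because the mean interval $5/2$ between advances is not an integer.

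### B. Incommensurate drift

Let $\theta$ be badly approximable, as the golden ratio is. Then $q$, $s$ and $s-q$ are of order $L$, while $\delta$ and $\delta'$ are of order $1/L$. Hence

$$F_L(\theta)\asymp L^{-3},\qquad G_L(\theta)\asymp L^{-4}.$$

The number of sites needed to reach $D^{\rm D}\le\varepsilon$ at such a velocity is therefore of exact order $\varepsilon^{-1/3}$. If only the mean jump rate is limited, the excess over (3) can be reduced to $K\varepsilon$ with a number of sites of order $\varepsilon^{-1/4}$.

More generally, measured values of $\theta$ and $D^{\rm D}$ determine the smallest cell compatible with them. Its size is the least $L$ for which $F_L(\theta)\le2D^{\rm D}$.

## V. CONCLUSIONS

We have found the exact range of the formulae of [1] for a cell of given size. In discrete time it is $2D^{\rm D}\ge F_L(\theta)$. In continuous time it is given by (19) when the maximal escape rate is limited, and by (8) when the mean activity is limited. These bounds contain (1)–(3) and cannot be improved without further information about the system. In discrete time the Farey walk is extremal for the entire cumulant generating function.

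Two questions remain open. The extremal systems have irreversible transitions, and we do not know the optimal bound when the entropy production is also prescribed. In higher dimensions we have bounded individual components of $\mathbf D$, but have not determined the joint range of the whole tensor.
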